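\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IH}{\mathbb{H}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The inverse problem for Poincar\'e series]
{The inverse problem for the Poincar\'e series of convex cocompact Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we solve the inverse problem for the Poincar\'e series of convex
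cocompact Fuchsian groups of infinite covolume. The series at a single base point
determines the limit set up to a rotation or reflection about this point. It
determines the group itself if the limit set has no such symmetry. Hence the heat
kernel at almost any one point determines both the surface and the point. We also
show that the limit set is determined by the lengths of its complementary arcs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Fuchsian group and $o$ a point of the hyperbolic plane $\IH$.
The Poincar\'e series
\[
P_\Gamma(s)=\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}
\]
records the distances from $o$ to the points of its orbit, but neither their
directions nor the corresponding group elements. For torsion-free $\Gamma$ it
carries the same information as the spectral measure of the Laplacian of
$\Gamma\backslash\IH$ at the image of $o$. The inverse problem is to recover
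$\Gamma$ and $o$ from it.

Wyman and Xi \cite{WX23} asked whether one can hear one's location on a known
compact manifold, that is, whether the spectral measure at a point determines this
point up to symmetry. They proved this for generic metrics. We consider their
question for hyperbolic surfaces of infinite area, in the stronger form in which
the surface is unknown too. By a \emph{convex cocompact} group we always mean a
finitely generated, non-elementary Fuchsian group of infinite covolume without
parabolic elements.

Earlier results on unmarked data for these groups give finiteness or uniqueness for
generic surfaces. The resonances determine the surface up to finitely many
possibilities \cite{BJP05}, but not uniquely \cite{GZ97}. The same holds for the
orthospectrum of the convex core \cite{MM23}, which determines a generic surface
\cite{LQ24}. The difficulty for an individual group is that its distances may have
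very large multiplicities, as they do for subgroups of $\mathrm{PSL}(2,\IZ)$ with
critical exponent greater than $\frac12$.

We show for \emph{every} convex cocompact group that $P_\Gamma$ determines the
limit set $\Lambda$ up to the stabilizer $\mathrm O(2)$ of $o$, and hence the
commensurability class of $\Gamma$. If $o$ avoids finitely many points and
geodesics of the quotient, then $P_\Gamma$ determines $\Gamma$ up to conjugation by
$\mathrm O(2)$. The same proof applies to the lengths of the gaps of $\Lambda$, or
equivalently to the Dirichlet spectrum of the fractal string
$S^1\setminus\Lambda$ (cf.~\cite{LF13}). In general the gaps of a Cantor set can be
rearranged freely. Among limit sets of convex cocompact groups we find that their
lengths determine their positions.

Our approach is to continue the data from $s$ to $1-s$. The scattering operator can
be inverted with the help of a transfer operator $\cL_s$, and as a result the data
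determine, for large $s$, the series
\begin{equation}\label{Psi}
\Psi(s)=\sum_{m=1}^\infty(-\cos\pi s)^m\sum_{\operatorname{rank}c=m}F_c(s).
\end{equation}
Here $c$ runs through chains of gaps and $F_c$ is an explicit Laplace integral. Its
density has complex singularities which correspond to deleting one gap from the
chain. From the positions of these singularities we reconstruct the chains.

Several of the underlying ideas are classical. The operator $\cL_s$ is a weighted
composition operator of the type used by Ruelle \cite{Ru76} and Mayer \cite{Ma91},
built from the orthogonal projections which occur in Basmajian's identity
\cite{Ba93}. Lemma~\ref{factor} is a form of M.~Riesz's balayage formula for an
interval \cite{Ri38}. Multiple reflection expansions and their complex singularities
go back to Balian and Bloch \cite{BB74}, and the singularities we meet are pinches
in the sense of \cite{Ph11}.

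The paper is organized as follows. In Section~\ref{s2} we fix the geometric notation
and recall the functional equations of scattering theory. In Section~\ref{s3} we
introduce $\cL_s$, derive \eqref{Psi} and split it into finite pieces.
Section~\ref{s4} describes the singularities of these pieces, and in
Section~\ref{s5} we use them to recover the chains. The results stated above follow
in Section~\ref{s6}, as Theorem~\ref{main} and Corollary~\ref{heat}.

\section{Background}\label{s2}

\subsection{The gaps of the limit set}
Let $\ip vw=-v_0w_0+v_1w_1+v_2w_2$, extended bilinearly to $\IC^3$. We take
$\IH=\{x\in\IR^3:\ip xx=-1,\ x_0>0\}$ and $o=(1,0,0)$, and identify the rays of
future null vectors with the points of $S^1$. Isometries are allowed to reverse
orientation.

Let $\Gamma$ be convex cocompact and fix a torsion-free subgroup $\Gamma_0$ of
finite index. The limit set $\Lambda$ is a Cantor set. Its \emph{gaps} are the
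components of $S^1\setminus\Lambda$. They have disjoint closures and form finitely
many $\Gamma_0$-orbits. Each gap has the form $I=\{\xi:\ip\xi{e_I}>0\}$ with
$\ip{e_I}{e_I}=1$. The geodesics $\gamma_I=\IH\cap e_I^\perp$ form a locally finite
family and bound the convex hull of $\Lambda$, on which $\Gamma_0$ acts cocompactly.
The stabilizer of $I$ in $\Gamma_0$ is generated by a translation $b_I$ of length
$\ell_I$. We parametrize the $\gamma_I$ by arc length, compatibly with $\Gamma_0$
modulo $\ell_I\IZ$, such that $b_I\gamma_I(u)=\gamma_I(u+\ell_I)$.

The null vectors $\xi_I^\pm(u)=\gamma_I(u)\pm e_I$ parametrize $I$ and
$S^1\setminus\overline I$, respectively, and
\begin{equation}\label{null}
-2\ip{\xi_I^+(u)}{\xi_I^+(v)}=4\sinh^2\tfrac{u-v}2,\qquad
-2\ip{\xi_I^+(u)}{\xi_I^-(v)}=4\cosh^2\tfrac{u-v}2 .
\end{equation}
The quotient $Y=\Gamma_0\backslash\bigcup_I\gamma_I$ is a finite union of circles.
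We write a function on $Y$ as a collection $h=(h_I)$ of $\ell_I$-periodic functions
and put $(h,k)=\int_Yhk\,du$.

\subsection{Nodes and edges}
A \emph{node} is a point of $\IH$ or a gap. In formulas a gap $I$ stands for the
vector $e_I$. An \emph{edge} is an ordered pair $(A,B)$ of distinct nodes. Put
$\alpha=-\ip AB$ and define $\beta>0$ and the length $d=d(A,B)$ by
\[
(\alpha,\beta)=
\begin{cases}
(\cosh d,\sinh d)&\text{for two points or two gaps,}\\
(\sinh d,\cosh d)&\text{for a point and a gap.}
\end{cases}
\]
In the second case $d$ is a signed distance, and $\sinh d(x,I)=\cot(|I|_x/2)$, where
$|I|_x$ is the angle under which $I$ is seen from $x$. In particular
\begin{equation}\label{angles}
\sum_I\frac1{\cosh d(x,I)}\le\pi .
\end{equation}
Given a gap $I$, every other node can be written as $A=\beta\gamma_I(p)-\alpha e_I$.
We call $p$ the \emph{foot} of $A$ on $I$. If also
$B=\tilde\beta\gamma_I(q)-\tilde\alpha e_I$, then
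\begin{equation}\label{triple}
-\ip AB=\beta\tilde\beta\cosh t-\alpha\tilde\alpha,\qquad t=|p-q| .
\end{equation}
We call $t$ the \emph{offset} of the triple $(A,I,B)$. The kinds of the nodes, the
two edge lengths and the offset determine a triple up to isometry.

To an edge $(A,B)$ we attach a curve $\xi_{AB}$ of null vectors. If $B$ is a gap,
put $\xi_{AB}=\xi_B^+$. If $B$ is a point, choose an orthonormal basis
$\nu,\nu^\perp$ of its tangent plane with $\ip\nu A=-\beta$ and
$\ip{\nu^\perp}A=0$, and put
\[
\xi_{AB}(u)=B+\nu\cosh u+i\nu^\perp\sinh u .
\]
In all cases
\begin{equation}\label{V}
e^{V_{AB}(u)}:=-\ip{\xi_{AB}(u)}A=\alpha+\beta\cosh(u-p),
\end{equation}
where $p$ is the foot of $A$ on $B$, or $p=0$ if $B$ is a point. Hence
$\min V_{AB}=d(A,B)$. If $A$ is a gap, define the real-analytic function
$\psi_{AB}$ by
\begin{equation}\label{psi}
\xi_{AB}(u)=e^{V_{AB}(u)}\,\xi_A^-\big(\psi_{AB}(u)\big).
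\end{equation}
It is real-valued if $B$ is a gap. If $B$ is a point with foot $q$, then
$\psi_{AB}(u)=q+iy(u)$ with $y$ odd and
$\cos y=(\beta+\alpha\cosh u)/(\alpha+\beta\cosh u)$, so that
\begin{equation}\label{ybound}
|\im\psi_{AB}|<\arccos(\tanh d)<\pi .
\end{equation}
In both cases $e^{\psi_{AB}(u)}$ is a M\"obius function of $e^u$, because both are
projective coordinates on the null conic. It is finite and non-zero at
$u=\pm\infty$.

\subsection{The functional equations}
Let $G_s^0(x,y)$ be the kernel of $(\Delta-s(1-s))^{-1}$ on $\IH$. It depends only
on $s$ and $d(x,y)$. For $\re s>1$ the resolvent kernel, the Eisenstein series and
the scattering operator of $\Gamma_0$ are
\begin{align*}
G_s(x,y)&=\sum_{\gamma\in\Gamma_0}G^0_s(x,\gamma y),\qquad
E_s(x)_I(u)=\sum_{\gamma\in\Gamma_0}\big(-\ip{\gamma x}{\xi_I^+(u)}\big)^{-s},\\
(S_sh)_J(u)&=\sum_I\int_\IR\big(-2\ip{\xi_J^+(u)}{\xi_I^+(v)}\big)^{-s}h_I(v)\,dv,
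\qquad h\in C^\infty(Y).
\end{align*}
The term $I=J$, which we denote by $S_s^0$, is defined by continuation from
$0<\re s<\frac12$. We use the following standard theorem, see \cite[\S2]{GZ97},
\cite[Ch.~7]{Bo16} and, for the above description of $S_s$, \cite{BO00}. The
normalizations used there only affect the factors $c_1$ and $c_2$.

\begin{theorem}\label{FE}
The kernel $G_s$, the function $E_s(x)\in C^\infty(Y)$ and the operator $S_s$ on
$C^\infty(Y)$ continue meromorphically to $\IC$, and $G_s-G_s^0$ is smooth near the
diagonal. There are meromorphic functions $c_1,c_2\not\equiv0$, independent of
$\Gamma_0$, such that
\begin{align}
S_sE_{1-s}(x)&=c_1(s)\,E_s(x),\label{FE1}\\
G_s(x,y)-G_{1-s}(x,y)&=c_2(s)\,\big(E_{1-s}(x),E_s(y)\big).\label{FE2}
\end{align}
\end{theorem}

\section{The transfer operator for the gaps}\label{s3}

\subsection{A factorization of the scattering operator}
For $s>1$ define $\cL_s:C(Y)\to C(Y)$ by
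\[
(\cL_sh)_J(u)=\sum_{I\ne J}e^{-sV_{IJ}(u)}\,h_I\big(\psi_{IJ}(u)\big).
\]
Let $d_0>0$ be the least distance between two gaps. We have $V_{IJ}\ge d_0$ and
\[
e^{V_{IJ}(u)}=\sinh d(\gamma_J(u),I)+\cosh d(I,J)\ge\cosh d(\gamma_J(u),I).
\]
So \eqref{angles} gives $\|\cL_s\|\le\pi e^{-(s-1)d_0}$. Let $\cC$ be convolution
of each $h_I$ with
\[
a(u)=\frac1{2\pi\cosh(u/2)} .
\]
It has norm one on $C(Y)$ and multiplies $e^{i\lambda u}$ by $1/\cosh\pi\lambda$.
Finally, let $N_s$ be convolution with $(2\cosh\frac u2)^{-2s}$.

\begin{lemma}\label{factor}
For $s>1$ with $\cos\pi s\neq0$ one has $N_s=\cos(\pi s)\,\cC S_s^0$ and
\[
S_s=\big(1+\cos(\pi s)\,\cL_s\cC\big)S_s^0 .
\]
\end{lemma}

\begin{proof}
By Euler's beta integral $N_s$ multiplies $e^{i\lambda u}$ by
$B(s+i\lambda,s-i\lambda)$. By \eqref{null} and the reflection formula the
multiplier of $S_s^0$ is
\[
B(s+i\lambda,1-2s)+B(s-i\lambda,1-2s)
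=B(s+i\lambda,s-i\lambda)\,\frac{\cosh\pi\lambda}{\cos\pi s}.
\]
This proves the first identity. Inserting \eqref{psi} and \eqref{null} into the
terms $I\ne J$ gives $S_s=S_s^0+\cL_sN_s$, and the second identity follows.
\end{proof}

\subsection{Chains of gaps}
We treat two problems at once. In the \emph{orbit case} the data are the distances
$d(o,x)$ for $x\in\cO:=\Gamma o$, and the \emph{terminal nodes} are the points of
$\cO$. In the \emph{gap case} the data are the lengths $|I|_o$, and the terminal
nodes are the gaps. The data are always counted with multiplicity.

A \emph{chain of rank} $m$ is a sequence $c=(A_0,\dots,A_{m+1})$ in which
$A_0\in\Gamma_0o$, the nodes $A_1,\dots,A_m$ are gaps, $A_{m+1}$ is a terminal node,
and consecutive nodes are distinct. Chains which differ by an element of $\Gamma_0$
are identified. We write $d_j,\alpha_j,\beta_j,p_j,V_j,\psi_j$ for the quantities
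attached to the edge $(A_{j-1},A_j)$, and $b_j,\ell_j$ for those attached to the gap
$A_j$. On $\IR^{m+1}$ put
\[
V(u)=\sum_{j=1}^{m+1}V_j(u_j),\qquad w_j(u)=u_j-\psi_{j+1}(u_{j+1}),\quad 1\le j\le m,
\]
and define
\[
F_c(s)=\int_{\IR^{m+1}}e^{-sV}\prod_{j=1}^ma(w_j)\,du .
\]
The \emph{phase} $V$ is proper. Its only critical point is a non-degenerate minimum,
whose value is the \emph{length} $D(c)=\sum_jd_j$ of the chain.

\begin{proposition}\label{chains}
For large $s$ the series \eqref{Psi} converges absolutely, even with absolute values
under the integrals, and it is determined by the data.
\end{proposition}

\begin{proof}
Let $s$ be large and outside a discrete set, and put $h=E_{1-s}(o)$. By \eqref{FE1}
and Lemma~\ref{factor},
\begin{equation}\label{Neumann}
S_s^0h=c_1(s)\sum_{k=0}^\infty(-\cos\pi s)^k(\cL_s\cC)^kE_s(o).
\end{equation}

In the gap case the data determine $(E_s(o),1)=\sum_I\int e^{-sV_{oI}}du$, and by
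continuation also $(h,1)$. Since $S_s^0$ acts on constants by a universal factor,
they determine the integral of \eqref{Neumann} over $Y$. Unfolding gives
$((\cL_s\cC)^mE_s(o),1)=\sum_{\operatorname{rank}c=m}F_c(s)$, with positive
integrands. The term $m=0$ is known, so $\Psi$ is determined.

In the orbit case the data determine $\sum_{x\in\cO\setminus\{o\}}G_s^0(o,x)$ and
its continuation. By \eqref{FE2} they determine
$\sum_{x\in\Gamma_0\backslash\cO}(h,E_s(x))$. Consider an edge $(I,x)$. Since
$\ip{x+\nu}{e_I}<0$, every null vector $\eta$ in $\overline I$ has the form
\begin{equation}\label{eta}
\eta=-\ip x\eta\,(x-\nu\cos\varphi-\nu^\perp\sin\varphi),\qquad|\varphi|<\pi .
\end{equation}
Hence $-2\ip{\xi_{Ix}(u)}\eta=-\ip x\eta\cdot4\cosh^2\frac{u+i\varphi}2$, and a shift
of the contour gives
\[
\int_\IR\big(-2\ip{\xi_{Ix}(u)}\eta\big)^{-s}du=B(s,s)\,(-\ip x\eta)^{-s}.
\]
We take $\eta=\xi_I^+(v)$, integrate against $h_I(v)$ and sum over $I$. By
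\eqref{psi} and \eqref{null},
\[
B(s,s)\,(h,E_s(x))=\sum_I\int_\IR e^{-sV_{Ix}(u)}\,(N_sh)_I\big(\psi_{Ix}(u)\big)\,du .
\]
The identity $N_sh=\cos(\pi s)\,\cC S_s^0h$ extends to the strip $|\im u|<\pi$.
Inserting \eqref{Neumann} and summing over $x$, we obtain $-c_1(s)\Psi(s)$. The
numbers $d(I,x)$, $x\in\cO$, are bounded below. So \eqref{ybound} gives
$|a(w_m)|\le C\,a(\re w_m)$ uniformly, and absolute convergence follows from
\eqref{angles} and the bound for $\|\cL_s\|$.

In both cases the excluded values of $s$ are covered by continuity.
\end{proof}

\subsection{Families of chains}
To \emph{wind} a chain at $A_j$ means to apply a power of $b_j$ to
$A_0,\dots,A_{j-1}$. This preserves all edge lengths and changes $w_j$ by a multiple
of $\ell_j$. The chains obtained from $c$ by winding at $A_1,\dots,A_m$ are indexed
by $\IZ^m$ and form a \emph{family} $\tau$. There are only finitely many families of
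bounded length. Indeed, the rank is bounded because $d_0>0$, and modulo $b_I$ only
finitely many gaps and orbit points lie within a given distance of a gap $I$. Put
\[
a_j(w)=\sum_{n\in\IZ}a(w+n\ell_j),\qquad
\omega=\prod_{j=1}^ma_j(w_j)\,du_1\cdots du_{m+1},
\]
and let $f_\tau$ be the density of the push-forward $V_*\omega$. Then
\[
\sum_{c\in\tau}F_c(s)=\int_\IR e^{-sx}f_\tau(x)\,dx .
\]

\begin{lemma}\label{onset}
Let $\tau$ have rank $m\ge0$ and length $D$. Then $f_\tau$ vanishes for $x<D$. For
$x>D$ it is the product of $(x-D)^{(m-1)/2}$ with a real-analytic function on
$[D,\infty)$, which is real-valued and positive at $D$.
\end{lemma}

\begin{proof}
The functions $y_j=\pm\sqrt{V_j(u_j)-d_j}$ are global real-analytic coordinates. In
them $\omega=k(y)\,dy$ with $k$ analytic and $k(0)>0$. Hence
\[
f_\tau(D+r^2)=\tfrac12r^{m-1}\int_{S^m}k(r\eta)\,d\eta ,
\]
and the integral is an even analytic function of $r$. In the gap case $\omega$ is
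real. In the orbit case it is conjugated by $u_{m+1}\mapsto-u_{m+1}$, so $f_\tau$ is
again real.
\end{proof}

From now on let $\Gamma'$ be a second convex cocompact group with the same data. Its
objects are marked by a prime. Let $\cA$ and $\cA'$ be finite multisets of families
for $\Gamma$ and $\Gamma'$, all of one rank and one length. We call the pair
$(\cA,\cA')$ \emph{balanced} if
\[
\sum_{\tau\in\cA}f_\tau=\sum_{\tau\in\cA'}f_\tau .
\]
By Lemma~\ref{onset}, if one member of a balanced pair is non-empty, so is the other.

\begin{proposition}\label{separate}
For all $m\ge1$ and $D$, the families of rank $m$ and length $D$ for $\Gamma$ and for
$\Gamma'$ form a balanced pair.
\end{proposition}

\begin{proof}
Suppose that $D$ is the least length for which this fails, and consider the finitely
many ranks $m$ for which it does. By Lemma~\ref{onset} and Watson's lemma, the
difference of the two sums of the $F_c$ is asymptotic to
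$\kappa_ms^{-r_m}e^{-sD}$ as $s\to\infty$, with $\kappa_m\ne0$. The set of lengths is
discrete and $V\ge D(c)$. So by absolute convergence at one fixed value of $s$, the
longer chains contribute $O(e^{-s(D+\varepsilon)})$ for some $\varepsilon>0$. With
$r=\min r_m$, the equality $\Psi=\Psi'$ gives
\[
\sum_{r_m=r}\kappa_m(-\cos\pi s)^m\longrightarrow0\qquad(s\to\infty).
\]
This is impossible for a non-zero polynomial in $\cos\pi s$.
\end{proof}

\section{Analytic continuation of the densities}\label{s4}

In this section we fix a chain $c$ of rank $m\ge1$, with family $\tau$. For
$1\le j\le m$ and $n\in\IZ$ with $b_j^nA_{j-1}\ne A_{j+1}$ put
\[
c(j,n)=(b_j^nA_0,\dots,b_j^nA_{j-1},A_{j+1},\dots,A_{m+1}).
\]
Thus we wind at $A_j$ and then delete $A_j$. Let $\partial\tau$ be the multiset of the
families of the $c(j,n)$. It depends only on $\tau$, and every chain in one of its
families arises from a chain of $\tau$ by deleting a gap. By \eqref{triple} the length
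of $c(j,n)$ tends to infinity with $|n|$.

The function $a_j$ is holomorphic near the strip $|\im w|\le\pi$, except for simple
poles at $\pm i\pi+\ell_j\IZ$. We will deform the domain of integration until it meets
these poles.

\subsection{A deformation of the domain of integration}
Let $L$ be large, $X>(m+1)L$ and $U=\{V>X\}\subset\IR^{m+1}$. Choose a smooth function
$\rho$ which vanishes on $(-\infty,L]$ and is positive on $(L,\infty)$. For $u\in U$
and $0\le\theta\le\pi$ put
\[
\theta_j=\theta\,\frac{\rho(V_j(u_j))}{\sum_k\rho(V_k(u_k))},\qquad 1\le j\le m+1 .
\]
Then $\theta_j\ge0$ and $\sum_j\theta_j=\theta$. Functions are evaluated on the
deformed domain by analytic continuation in $\theta$. Implied constants depend only
on $c$.

\begin{lemma}\label{deform}
For large $L$ there is a smooth deformation $\Phi_\theta$ of $U$ into the complex
domain, with $\Phi_0=\mathrm{id}$, such that
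\begin{enumerate}
\item $V\circ\Phi_\theta=V+i\theta$,
\item $|\im w_j\circ\Phi_\theta|<\pi$ unless $\theta_j=\pi$.
\end{enumerate}
It is given by a smooth function of $u$ and $\theta_1,\dots,\theta_{m+1}$.
\end{lemma}

\begin{proof}
Call a holomorphic function $r$ near $0$ \emph{real} if it is real on $\IR$. In that
case $\im r(z)=O(|\im z|)$. For large $t$ the equation $V_j(u)=t$ has two solutions
\[
u_j^\pm(t)=\pm t+r_j^\pm(e^{-t})
\]
with $r_j^\pm$ real. By the remark after \eqref{ybound}, $\psi_j(u_j^\pm(t))$ is a
holomorphic function of $e^{-t}$, and it is real if $A_j$ is a gap. Put
\[
\tilde u_j=u_j^\pm(t+i\theta_j)\quad\text{if }u_j=u_j^\pm(t)\text{ with }t>L-1,
\]
and $\tilde u_j=u_j$ otherwise. For large $L$ we have
\begin{equation}\label{small}
|\im\tilde u_j|\le\theta_j+\tfrac14(\pi-\theta_j),\qquad
|\im\psi_j(\tilde u_j)|\le\tfrac14\theta_j\quad\text{if $A_j$ is a gap}.
\end{equation}
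Since $\theta_{j+1}\le\pi-\theta_j$, it follows that
\begin{equation}\label{strip}
|\im w_j|\le\pi-\tfrac12(\pi-\theta_j)
\end{equation}
whenever $A_{j+1}$ is a gap. In the gap case we can therefore take
$\Phi_\theta(u)=\tilde u$.

In the orbit case we keep this definition where $V_m(u_m)\le L-1$. There $\tilde u_m$
is real, and $|\im w_m|<\pi$ for large $L$ by \eqref{ybound}. Where $V_m(u_m)>L-1$ we
modify the last two coordinates. We treat the branch $u_m^+$. The other one follows by
reversing the orientation of $\gamma=\gamma_{A_m}$.

We use $w=w_m$ and $u_{m+1}$ as coordinates, and put $z=e^{-w}$ and
$\xi=\xi_{A_mA_{m+1}}$. From \eqref{V} and \eqref{psi} one finds
\begin{equation}\label{merge}
\begin{split}
e^{V_m+V_{m+1}}&=-\ip{\xi(u_{m+1})}{\beta_m\gamma(p_m-w)+\alpha_me_{A_m}}\\
&=e^w\big(k_0(z)+k_1(z)\cosh(u_{m+1}-i\varphi(z))\big)
\end{split}
\end{equation}
with real holomorphic functions $k_0,k_1,\varphi$. Indeed, $z$ times the second vector
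is a real polynomial in $z$, whose value at $0$ represents an endpoint of $A_m$. By
\eqref{eta} we have $k_0(0)=k_1(0)>0$ and $\varphi_0:=\varphi(0)\in(-\pi,\pi)$. The
limit $z\to0$ in \eqref{merge} determines $e^{\psi_{m+1}}$ and gives
\begin{equation}\label{zeta}
e^{-u_m}=\mathrm{const}\cdot z\,
\frac{\alpha_{m+1}+\beta_{m+1}\cosh u_{m+1}}{1+\cosh(u_{m+1}-i\varphi_0)} .
\end{equation}
If $m\ge2$, the function $\psi_m$ is real and holomorphic in $e^{-u_m}$ near $0$. Hence
\eqref{merge} and \eqref{zeta} continue $V$ and $\omega$ to all points at which $\re w$
is large and $u_{m+1}$ stays away from the zeros of the denominator.

Let $\varepsilon=(\pi-|\varphi_0|)/2$. Choose a smooth function
$\mu=\mu(\theta_m)\in[0,1]$ with $\mu(0)=0$ and $\mu=1$ on $[\varepsilon,\pi]$. We
define the last two coordinates of $\Phi_\theta(u)$ to be $w$ and
$\tilde u_{m+1}+i\mu\varphi(z)$, where $w$ solves
\begin{multline}\label{implicit}
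w+\log\Big(k_0(z)+k_1(z)\cosh\big(\tilde u_{m+1}-i(1-\mu)\varphi(z)\big)\Big)\\
=V_m(u_m)+V_{m+1}(u_{m+1})+i(\theta_m+\theta_{m+1}).
\end{multline}
Either $\tilde u_{m+1}$ is real or its real part is large in modulus. So the argument
of the logarithm is comparable in modulus to $e^{V_{m+1}(u_{m+1})}$, and
\eqref{implicit} is a fixed point equation for $w$ with contraction constant
$O(e^{-L})$. It has a unique smooth solution with $\re w\ge L-O(1)$. For $\theta_m=0$
this solution is $w_m(\tilde u)$, so the two definitions fit together smoothly.
Property (1) holds by \eqref{merge}.

The quantity \eqref{zeta} is real for $\theta_m=0$, and its derivative with respect to
$\theta_m$ is $O(e^{-L})$. Hence the bound \eqref{small} for $\im\psi_m$ remains true,
and so does \eqref{strip} for $j<m$.

It remains to estimate $\im w$. For real $u$ and $|\varphi|<\pi$ one has
$|\arg(1+\cosh(u-i\varphi))|\le|\varphi|$. If $\theta_{m+1}>0$, then replacing
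$u_{m+1}$ by $\tilde u_{m+1}$ increases this argument by $\theta_{m+1}+O(e^{-L})$.
Therefore
\[
|\im w-\theta_m|\le(1-\mu)|\varphi_0|+O(e^{-L}),
\]
which proves (2) for $\theta_m\le\varepsilon$. For $\theta_m\ge\varepsilon$ we have
$\mu=1$, and we write
\[
k_0+k_1\cosh\tilde u_{m+1}
=(1+\cosh\tilde u_{m+1})\Big(k_1+\frac{k_0-k_1}{1+\cosh\tilde u_{m+1}}\Big).
\]
The first factor has argument $\theta_{m+1}(1+O(e^{-L}))$. The second has argument
$O(|\im z|+e^{-L}\theta_{m+1})$. Thus
\[
\im w-\theta_m=O\big(e^{-L}(|\sin\im w|+\theta_{m+1})\big).
\]
Since $|\sin\im w|\le|\im w-\theta_m|+\pi-\theta_m$, we get
$\im w-\theta_m=O(e^{-L}(\pi-\theta_m))$. This proves (2).
\end{proof}

\subsection{The deletion of a gap}
Fix $j\le m$ and one of the two regions $u_j=u_j^\pm(t)$, $t>L-1$. Let $\Phi^j$ be the
map on this region which is obtained by setting $\theta_j=\pi$ and $\theta_k=0$ for
$k\ne j$.

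\begin{lemma}\label{pinch}
One has $w_j\circ\Phi^j=v\pm i\pi$ with a real function $v$, which can replace $u_j$ as
a coordinate. Write
\[
(\Phi^j)^*\omega=a_j(v\pm i\pi)\,dv\;\hat\omega .
\]
On the hypersurface $v=-n\ell_j$, the function $V$ and the form $\hat\omega$ are the
phase and the form of $c(j,n)$. In the gap case $\hat\omega$ is real. In the orbit case
it is conjugated by $u_{m+1}\mapsto-u_{m+1}$, which preserves $V$ for fixed $v$.
\end{lemma}

\begin{proof}
Let $A_{j+1}$ be a gap. Then $v$ is real and $\partial v/\partial u_j=1+O(e^{-L})$.
Since $\xi_I^+(u\pm i\pi)=-\xi_I^-(u)$, equation \eqref{psi} gives on the hypersurface
\[
\xi_{A_j}^+(\tilde u_j)=-e^{-V_{j+1}(u_{j+1})}\,b_j^{-n}\xi_{A_{j+1}}^+(u_{j+1}).
\]
Pairing with $A_{j-1}$ yields
\[
e^{V_j(u_j)+V_{j+1}(u_{j+1})}=-\ip{\xi^+_{A_{j+1}}(u_{j+1})}{b_j^nA_{j-1}} .
\]
The left side is greater than $1$, so $b_j^nA_{j-1}\ne A_{j+1}$, and $V_j+V_{j+1}$ is
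the function \eqref{V} of the new edge. The two null vectors above are proportional.
Hence for $j\ge2$ the real number $\psi_j(\tilde u_j)$ is the value of the function
\eqref{psi} of the new edge.

Now let $j=m$ in the orbit case, with the upper sign. Then \eqref{implicit} is solved
by $w=v+i\pi$, where $v$ is real, $z=-e^{-v}$ and
\[
V_m(u_m)+V_{m+1}(u_{m+1})=v+\log\big(k_0(z)+k_1(z)\cosh u_{m+1}\big).
\]
Again $\partial v/\partial u_m=1+O(e^{-L})$. For $v=-n\ell_m$ the second vector in
\eqref{merge} equals $-b_m^nA_{m-1}$. The shift of $u_{m+1}$ by $i\varphi(z)$ rotates
the frame $\nu,\nu^\perp$ by the real angle $\varphi(z)$. By \eqref{merge} the rotated
frame is that of the edge $(b_m^nA_{m-1},A_{m+1})$. So $V_m+V_{m+1}$ and $\psi_m$ are
again the functions of the new edge. The shift does not change $dw\,du_{m+1}$.

The last assertion follows from $\xi_{AB}(-u)=\overline{\xi_{AB}(u)}$ for a point $B$,
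which also holds in the rotated frame.
\end{proof}

\begin{proposition}\label{sing}
For large $X$ the density $f_\tau$ on $(X,\infty)$ is the continuous boundary value of
a holomorphic function on $\{\re x>X,\ 0<\im x<\pi\}$. This function has a boundary
value $f_\tau(x+i\pi)$ in the sense of distributions, and
\[
\re f_\tau(x+i\pi)-\sum_{\sigma\in\partial\tau}f_\sigma(x)\in C^\infty(X,\infty).
\]
\end{proposition}

\begin{proof}
We first choose $L$ and $X$. As $n\to\pm\infty$, the node $b_j^nA_{j-1}$ tends to an
endpoint of $A_j$. If $A_{j+1}$ is a gap, the feet of these nodes on $A_{j+1}$ therefore
stay bounded. Hence the critical points of the phases of all the $c(j,n)$ lie in a
bounded set. We take $L$ so large that $V_k(u_k)<L$ at these points for all $k\ne j$.
For large $|n|$ the critical point is then represented by exactly one point of a
hypersurface $v=-n\ell_j$ in Lemma~\ref{pinch}. We take $X$ larger than the lengths of
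the remaining $c(j,n)$.

For $\theta<\pi$ let $H(x,\theta)$ be the density of $V_*\Phi_\theta^*\omega$. By
Lemma~\ref{deform} it is smooth, and $H(\cdot,0)=f_\tau$. Let
$Z=\partial_\theta\Phi_\theta$. The holomorphic form $\omega$ has top degree, so
$d\omega=0$ and $dV\wedge\iota_Z\omega=dV(Z)\,\omega=i\omega$. For a test function $g$
on $(X,\infty)$, Stokes' theorem gives
\[
\partial_\theta\int g(V)\,\Phi_\theta^*\omega
=\int g(V)\,d\,\Phi_\theta^*(\iota_Z\omega)
=-i\int g'(V)\,\Phi_\theta^*\omega .
\]
Thus $\partial_\theta H=i\partial_xH$, and $H$ is holomorphic in $x+i\theta$.

Now let $\theta\to\pi$. Since $V$ is proper, we may localize near a point $P\in U$ by a
partition of unity. If no factor $a_j$ has a pole at $\Phi_\pi(P)$, the contribution is
smooth. Otherwise $\theta_j=\pi$ at $P$ for a unique $j$, and only $a_j$ is singular.
All the $\theta_k$ have an extremum at $P$, so $\Phi_\pi$ and $\Phi^j$ agree there to
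first order. In particular $P$ lies on a hypersurface $v=-n\ell_j$. Put
\[
\phi_\theta=\pm(w_j\circ\Phi_\theta+n\ell_j)-i\pi .
\]
Then $\im\phi_\theta<0$ for $\theta<\pi$, and $d\phi_\pi=\pm dv\ne0$ at $P$. Up to a
smooth term the singular factor is
\[
\frac1{i\pi\phi_\theta}=\frac1\pi\int_0^\infty e^{-i\kappa\phi_\theta}\,d\kappa .
\]
We use the non-stationary phase estimate for complex phases \cite[Thm.~7.7.1]{Ho90}: if
$\im\phi\le0$ and $d\phi\ne0$ on the support of $k\in C_c^\infty$, then
$\int e^{-i\kappa\phi}k\,du=O(\kappa^{-N})$ for every $N$, uniformly in compact smooth
families. It shows that the limit $\theta\to\pi$ exists as a distribution. The Fourier
transform of the localized contribution has the form
\[
\int_0^\infty\!\!\int e^{-i(\kappa\phi_\pi+\zeta V)}k\,du\,d\kappa .
\]
If $dv$ and $dV$ are independent at $P$, the inner integral is
$O((\kappa+|\zeta|)^{-N})$, and the contribution is smooth.

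If they are dependent, then $P$ is the critical point of the phase of $c(j,n)$, by
Lemma~\ref{pinch}. By our choice of $L$ we have $\Phi_\pi=\Phi^j$ near $P$, so
$\phi_\pi$ is real there. Since $a(i\pi+\phi)=(2\pi i\sinh\frac\phi2)^{-1}$, the limit
of the singular factor is $\delta(v+n\ell_j)$ plus a purely imaginary distribution in
$v$. Choose a real cutoff equal to $1$ near $P$, and even in $u_{m+1}$ in the orbit
case. By Lemma~\ref{pinch} the real part of the contribution is the push-forward of the
form of $c(j,n)$, cut off near its critical point. It differs from the density of the
family of $c(j,n)$ by a smooth function.

Each $c(j,n)$ of length greater than $X$ occurs in this way exactly once. The densities
of the others are smooth on $(X,\infty)$.
\end{proof}

For a finite multiset $\cA$ of families let $\partial_D\cA$ consist of the families of
length $D$ in the $\partial\tau$, $\tau\in\cA$, counted with multiplicity.

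\begin{corollary}\label{descend}
If $(\cA,\cA')$ is a balanced pair of rank $m\ge1$, then
$(\partial_D\cA,\partial_D\cA')$ is balanced for all large $D$.
\end{corollary}

\begin{proof}
The two sums of densities have the same continuation. By Proposition~\ref{sing}, the
difference of the sums over all deleted families is smooth for large $x$. Near $x=D$ the
families of any other length contribute smooth functions. So the difference over the
families of length $D$ is smooth at $D$. By Lemma~\ref{onset} it vanishes for $x<D$, and
for $x>D$ it is a power of $x-D$ times a function analytic on $[D,\infty)$. Hence it
vanishes identically.
\end{proof}

\section{Reconstruction of the chains}\label{s5}

We call two sequences of nodes \emph{congruent} if an isometry of $\IH$ maps the first
to the second or to the reverse of the second. Let $(\cA,\cA')$ be a balanced pair of
rank $m\ge1$, and let $c$ be a chain in a family of $\cA$. For $n\ge1$ put
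\[
c_n=(b_1^nA_0,A_1,\dots,A_{m+1}),\qquad D_n=D\big(c(1,n)\big).
\]

\begin{lemma}\label{match}
For all $n$ outside a set of density zero the following holds. Suppose that deleting the
gap $A_j'$ from a chain $c'$ of $\cA'$ gives a chain of length $D_n$. Then
$\ell_j'/\ell_1$ is rational, and $(b_1^nA_0,A_1,A_2)$ is congruent to
$(A'_{j-1},A'_j,A'_{j+1})$.
\end{lemma}

\begin{proof}
For large $n$ the first triple has offset $t=t_0+n\ell_1$. Put $z=e^{-t}$,
$W=e^{D_n}$, $P=\beta_1\beta_2$, $Q=\alpha_1\alpha_2$ and
$K=e^{d_3+\dots+d_{m+1}}$. Then \eqref{triple} reads
\begin{equation}\label{curve}
W+\frac{\epsilon K^2}W=KP\,(z^{-1}+z)-2KQ,
\end{equation}
where $\epsilon=1$ if $A_0$ and $A_2$ are of the same kind, and $\epsilon=-1$
otherwise. The second triple satisfies an equation of the same form, with the same $W$.
Its constants $\epsilon',K',P',Q'$ depend only on $j$ and the family of $c'$, and its
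offset lies in one of two progressions $t'=t_0'+k\ell_j'$, $k\ge0$.

This leaves finitely many cases. Fix one, and let $\mathcal N$ be the set of $n$ for
which it occurs. We may assume that $\mathcal N$ has positive upper density. Since
$W\sim KPe^t\sim K'P'e^{t'}$, the difference $n\ell_1-k\ell_j'$ converges along
$\mathcal N$. For some $r\ge1$ there are infinitely many $n$ with
$n,n+r\in\mathcal N$. Hence $r\ell_1\in\ell_j'\IZ$. The difference therefore lies in a
discrete set and is eventually constant. So $e^{-t'}=\lambda z$ with a fixed
$\lambda>0$, for all large $n\in\mathcal N$.

Subtracting the two equations \eqref{curve} gives
\[
\frac{\epsilon K^2-\epsilon'K'^2}W
=\Big(KP-\frac{K'P'}\lambda\Big)z^{-1}-2(KQ-K'Q')+(KP-\lambda K'P')z .
\]
Letting $z\to0$ shows that the first two coefficients on the right vanish.

We claim that $\epsilon K^2=\epsilon'K'^2$. For $m=1$ this is clear, since then
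$K=K'=1$ and $\epsilon=\epsilon'$. For $m\ge2$ we have $\epsilon=-1$. If the claim were
false, $Wz$ would be constant, hence equal to $KP$. Then \eqref{curve} would give
$-z/P=Pz-2Q$ for infinitely many $z$, which is impossible.

It follows that $\epsilon=\epsilon'$, $K=K'$, $\lambda=1$, $P=P'$ and $Q=Q'$. In
particular $t=t'$. If $\epsilon=-1$, each triple has a point at one end and a gap at the
other, and $P\pm Q=\sinh(d_2\pm d_1)$ determines both edge lengths. If $\epsilon=1$, then
$m=1$ and all ends are points. Here $P-Q=\cosh(d_1-d_2)$, while $d_1+d_2$ is the common
length of the balanced pair. This determines the edge lengths up to order. In both cases
the triples are congruent.
\end{proof}

\begin{proposition}\label{congruent}
Let $(\cA,\cA')$ be a balanced pair of rank $m\ge1$. Then every chain $c$ of $\cA$ is
congruent to a chain of $\cA'$.
\end{proposition}

\begin{proof}
We use induction on $m$. Choose an integer $M\ge1$ with $M\ell_1\in\ell_I'\IZ$ for every
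gap $I$ of $\Lambda'$ for which $\ell_I'/\ell_1$ is rational. Let $n$ be a large multiple
of $M$ outside the exceptional set of Lemma~\ref{match}. By Corollary~\ref{descend} the
pair $(\partial_{D_n}\cA,\partial_{D_n}\cA')$ is balanced, and its first member contains
the family of $c(1,n)$. We show first that $c_n$ is congruent to a chain $c'$ of $\cA'$.

For $m=1$ this follows from Lemma~\ref{match}, because $\partial_{D_n}\cA'$ is not empty.

Let $m\ge2$. By induction, an isometry $g$ maps $c(1,n)$, up to reversal, to a chain
obtained from some $c'$ of $\cA'$ by deleting a gap. For large $n$ the first edge of
$c(1,n)$ is longer than all edges which occur in $\cA'$. So $g$ maps it to the edge
created by the deletion. Reading $c'$ backwards if necessary, we have
\[
gb_1^nA_0=A_0',\qquad gA_k=A_k'\quad(k\ge2).
\]
By Lemma~\ref{match} another isometry $\tilde g$ maps $(b_1^nA_0,A_1,A_2)$ to
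$(A_0',A_1',A_2')$. Then $g^{-1}\tilde g$ fixes the point $b_1^nA_0$ and the gap $A_2$.
It is therefore either the identity or the reflection in the perpendicular to
$\gamma_{A_2}$ through this point.

Suppose that it is the reflection. Let $q_n$, $r$ and $r^*$ be the feet of $b_1^nA_0$,
$A_1$ and $A_3$ on $A_2$. Then $g^{-1}A_1'$ has foot $2q_n-r$, so $|2q_n-r-r^*|$ is the
offset of $(A_1',A_2',A_3')$. The offsets which occur in $\cA'$ lie in finitely many
arithmetic progressions, and the sequence $q_n$ is bounded. Hence $q_n$ belongs to a fixed
finite set. On the other hand the points $b_1^nA_0$ lie on a curve at constant distance
from $\gamma_{A_1}$, and a perpendicular to $\gamma_{A_2}$ meets this curve at most
twice. So $q_n$ takes each value at most twice, and the reflection is excluded for large
$n$. Thus $g=\tilde g$ maps $c_n$ to $c'$.

It remains to undo the winding. In either case an isometry $g$ maps $c_n$ to $c'$, read
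in the appropriate direction. The element $gb_1^{-n}g^{-1}$ is a translation of length
$n\ell_1$ along $\gamma_{A_1'}$. By Lemma~\ref{match} and the choice of $M$ it is a power
of $b_1'$. Hence $gc$ arises from $c'$ by winding, and it belongs to the same family.
\end{proof}

\section{The inverse problem for the Poincar\'e series}\label{s6}

Every finite set of gaps is visited by some chain. Propositions~\ref{separate}
and~\ref{congruent} therefore give the whole limit set.

\begin{theorem}\label{main}
Let $\Gamma$ and $\Gamma'$ be convex cocompact Fuchsian groups with limit sets $\Lambda$
and $\Lambda'$. Suppose that one of the following holds:
\begin{enumerate}
\item $P_\Gamma=P_{\Gamma'}$;
\item the gaps of $\Lambda$ and $\Lambda'$ have the same lengths, counted with
multiplicity.
\end{enumerate}
Then $\Lambda'=g\Lambda$ for some $g\in\mathrm O(2)$, and $g\Gamma g^{-1}$ is
commensurable with $\Gamma'$. If {\rm(1)} holds and no non-trivial element of
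$\mathrm O(2)$ preserves $\Lambda$, then $\Gamma'=g\Gamma g^{-1}$.
\end{theorem}

\begin{proof}
The constant term of $P_\Gamma$ is the order of the stabilizer of $o$. So (1) implies
that the data of the orbit case agree, and (2) says that those of the gap case agree.

Enumerate the gaps of $\Lambda$ as $I_1,I_2,\dots$, and consider the chains
$(o,I_1,\dots,I_k,T)$. In the gap case we take $T=I_{k+1}$, and in the orbit case a fixed
point $T=x\in\cO$. By Propositions~\ref{separate} and~\ref{congruent}, an isometry $g_k$
maps this chain to a chain for $\Gamma'$ or to its reverse. In either event
$g_ko\in\Gamma'o$. After composing with an element of $\Gamma'$ we have
$g_k\in\mathrm O(2)$.

Only finitely many elements of $\mathrm O(2)$ map $I_1$ to a gap of $\Lambda'$. Hence one
element $g$ occurs for infinitely many $k$. It maps every gap of $\Lambda$ to a gap of
$\Lambda'$. The union of the gaps is dense, so $g\Lambda=\Lambda'$. In the orbit case we
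also have $gx\in\Gamma'o$.

The group $G$ of all isometries preserving $\Lambda$ permutes the locally finite family of
disjoint geodesics $\gamma_I$, and is therefore discrete. It contains $\Gamma$ and
$g^{-1}\Gamma'g$. Both act cocompactly on the convex hull of $\Lambda$, so both have
finite index in $G$.

Under the last hypothesis $g$ is unique, hence independent of $x$. Thus
$g\Gamma o\subset\Gamma'o$, and equality holds because the distances from $o$ agree.
Since $o$ has trivial stabilizer in $G$, a subgroup of $G$ is determined by its orbit of
$o$. Therefore $g^{-1}\Gamma'g=\Gamma$.
\end{proof}

\begin{corollary}\label{heat}
Let $\mathcal M=\Gamma\backslash\IH$ with $\Gamma$ convex cocompact and torsion-free, and
let $p_t$ be its heat kernel. There is a finite union $\mathcal E\subset\mathcal M$ of
points and geodesics with the following property. Let $x\in\mathcal M\setminus\mathcal E$,
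and let $x'$ be any point of any such surface $\mathcal M'$. If
\[
p_t(x,x)=p_t'(x',x')\qquad\text{for all }t>0,
\]
then an isometry $\mathcal M\to\mathcal M'$ maps $x$ to $x'$. For $x\in\mathcal E$ the
same hypothesis implies that the two surfaces have a common finite cover.
\end{corollary}

\begin{proof}
The group $G$ has finitely many conjugacy classes of elements of finite order, and it
contains $\Gamma$ with finite index. Let $\mathcal E$ be the image in $\mathcal M$ of the
points with non-trivial stabilizer in $G$.

Conjugate the two groups so that $o$ lies over $x$ and over $x'$. Then
$p_t(x,x)=\sum_\gamma p_t^0(d(o,\gamma o))$, where the heat kernel of $\IH$ satisfies
$c_r\le t\,e^{r^2/4t}p^0_t(r)\le C$ for $t\le1$, with $c_r>0$. The number of orbit points
grows at most exponentially with the distance. If the multiplicities of the distances were
different, the least distance at which they differ would dominate $p_t(x,x)-p'_t(x',x')$
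as $t\to0$. Hence $P_\Gamma=P_{\Gamma'}$, and Theorem~\ref{main} applies.
\end{proof}

At a base point with non-trivial stabilizer in $G$, Theorem~\ref{main} determines $G$ and
the position of the point. We do not know whether two inequivalent subgroups of $G$ can
have the same Poincar\'e series there.

Groups with cusps are not covered, since a cusp contributes no invertible local term like
$S_s^0$ to the scattering operator. For lattices there are no gaps at all, and our method
leaves the question of Wyman and Xi open for closed hyperbolic surfaces.

\begin{thebibliography}{99999}

\bibitem{BB74}
R.~Balian and C.~Bloch,
\textit{Solution of the Schr\"odinger equation in terms of classical paths}.
Ann.\ Physics \textbf{85} (1974), 514--545.

\bibitem{Ba93}
A.~Basmajian,
\textit{The orthogonal spectrum of a hyperbolic manifold}.
Amer.\ J.\ Math.\ \textbf{115} (1993), 1139--1159.

\bibitem{Bo16}
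D.~Borthwick,
\textit{Spectral Theory of Infinite-Area Hyperbolic Surfaces}, 2nd ed.
Progress in Mathematics \textbf{318}, Birkh\"auser, 2016.

\bibitem{BJP05}
D.~Borthwick, C.~Judge and P.~Perry,
\textit{Selberg's zeta function and the spectral geometry of geometrically finite
hyperbolic surfaces}.
Comment.\ Math.\ Helv.\ \textbf{80} (2005), 483--515.

\bibitem{BO00}
U.~Bunke and M.~Olbrich,
\textit{The spectrum of Kleinian manifolds}.
J.\ Funct.\ Anal.\ \textbf{172} (2000), 76--164.

\bibitem{GZ97}
L.~Guillop\'e and M.~Zworski,
\textit{Scattering asymptotics for Riemann surfaces}.
Ann.\ of Math.\ \textbf{145} (1997), 597--660.

\bibitem{Ho90}
L.~H\"ormander,
\textit{The Analysis of Linear Partial Differential Operators I}, 2nd ed.
Springer, 1990.

\bibitem{LF13}
M.~Lapidus and M.~van Frankenhuijsen,
\textit{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed.
Springer, 2013.

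\bibitem{LQ24}
N.~Le Quellec,
\textit{Orthospectrum and simple orthospectrum rigidity: finiteness and genericity}.
arXiv:2412.15034.

\bibitem{MM23}
H.~Masai and G.~McShane,
\textit{On systoles and ortho spectrum rigidity}.
Math.\ Ann.\ \textbf{385} (2023); arXiv:1909.09829.

\bibitem{Ma91}
D.~Mayer,
\textit{The thermodynamic formalism approach to Selberg's zeta function for
$\mathrm{PSL}(2,\IZ)$}.
Bull.\ Amer.\ Math.\ Soc.\ \textbf{25} (1991), 55--60.

\bibitem{Ph11}
F.~Pham,
\textit{Singularities of Integrals}.
Universitext, Springer, 2011.

\bibitem{Ri38}
M.~Riesz,
\textit{Int\'egrales de Riemann--Liouville et potentiels}.
Acta Sci.\ Math.\ (Szeged) \textbf{9} (1938), 1--42.

\bibitem{Ru76}
D.~Ruelle,
\textit{Zeta-functions for expanding maps and Anosov flows}.
Invent.\ Math.\ \textbf{34} (1976), 231--242.

\bibitem{WX23}
E.~Wyman and Y.~Xi,
\textit{Can you hear your location on a manifold?}
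arXiv:2304.04659.

\end{thebibliography}

\end{document}
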